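\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\p}{\mathbf p}
\newcommand{\q}{\mathbf q}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\X}{\mathbb X}

\title{A Cauchy Rigidity Theorem for Plane Frameworks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By Cauchy's theorem, a convex triangulated polyhedron is determined among convex polyhedra by its graph and its edge lengths. We prove a counterpart for bar frameworks in the plane. If a convex polygon is tiled by polygons that each have exactly three convex angles, then the tiling is determined up to congruence by its plane graph, its bar lengths, and the knowledge of which angles are reflex. No genericity is assumed, and every generically rigid planar graph has realisations of this kind. The result is a special case of a uniqueness theorem for $2$-connected non-crossing frameworks in the Euclidean plane, the hyperbolic plane or a hemisphere. We also prove an analogue of Cauchy's arm lemma. In the Euclidean case we show that the tiling depends stably on its bar lengths, and that it can be computed from them in time polynomial in the input size, the number of digits required, and the logarithm of an angular condition number.
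\end{abstract}

\section{Introduction}

\subsection{History}

Three classical theorems describe convex triangulated polyhedra. Steinitz's theorem says that every maximal planar graph on at least four vertices is the graph of one. Dehn's theorem \cite{Dehn} says that each of them is infinitesimally rigid. Cauchy's theorem \cite{Cauchy} says that each is determined by its edge lengths within the convex class. The last statement is remarkable because the graph is only minimally rigid. The same lengths can have exponentially many realisations, and the signs of the folds along the edges single out one of them.

In the plane, global rigidity is well understood for generic configurations \cite{ConnellyGeneric,JJ}, but it requires redundant bars, and the theory is silent about any given configuration. Finding a configuration with prescribed lengths is NP-hard \cite{Saxe}. Cabello, Demaine and Rote \cite{CDR07} studied non-crossing realisations. They showed that the problem is easy for triangulations, and NP-hard for $3$-connected infinitesimally rigid planar graphs.

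Connelly, Jackson, Tanigawa and Zhang \cite{CJTZ} set out to find a class of plane frameworks that behaves like the convex polyhedra. Their candidates are strictly convex polygons with braces. By averaging two realisations, after rotating one of them, they proved that for a given braced polygon graph the analogue of Cauchy's theorem holds exactly when the analogue of Dehn's theorem does. Both can fail for a generically rigid graph.

There is another class for which two of the three classical theorems are known without any condition on the graph. A \emph{pseudo-triangle} is a simple polygon with exactly three convex angles, and a \emph{pseudo-triangulation} is a tiling of a convex polygon by pseudo-triangles; see the survey \cite{survey}. Streinu \cite{Streinu} brought them into rigidity theory, following the solution of the carpenter's rule problem by Connelly, Demaine and Rote \cite{CDR03}. Pseudo-triangulations are infinitesimally rigid \cite{Streinu,OS}, and their graphs are exactly the generically rigid planar graphs \cite{Haas,OSSS}. To our knowledge, the analogue of Cauchy's theorem has been missing.

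\subsection{Our results}

In Section \ref{sec:types} we prove it (Theorem \ref{thm:main}). Two pseudo-triangulations with the same plane graph, the same bar lengths and the same set of reflex angles are congruent. More generally, once its reflex angles are specified, a $2$-connected non-crossing framework without straight angles is determined by its bar lengths and by the sizes of those convex angles that do not lie in pseudo-triangles. This holds in all three geometries of constant curvature. It follows that a $2$-connected plane graph satisfies a Cauchy theorem, for some choice of reflex angles, if and only if it is generically rigid (Corollary \ref{cor:graphs}).

The proof starts from the idea in \cite{CJTZ} of rotating and averaging. There, one rotation is chosen so that the average stays in the class. We use all rotations, and allow the average to leave the class. Counting convex and reflex angles, as is done for stresses in \cite{reciprocal}, then shows that for some rotation the average shrinks to a point. The closest earlier result is Streinu's theorem that parallel redrawings of pseudo-triangulation mechanisms remain non-crossing \cite{kinetic}.

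Section \ref{sec:area} contains three further results. Theorem \ref{thm:arm} is an arm lemma: of any two positions of a pseudo-triangulation mechanism, with the same reflex angles, one is an expansion of the other. The infinitesimal statement is due to Streinu \cite{Streinu}. Integrating it does not suffice, because the two positions are not known in advance to be joined by a motion within the class. Theorem \ref{thm:stable} is a Lipschitz estimate with a polynomial constant. Theorem \ref{thm:algorithm} reconstructs a pseudo-triangulation from its bar lengths by convex programming. It runs in polynomial time when, for instance, the unknown framework has integer coordinates. A minimally rigid pseudo-triangulation has no equilibrium stress, so the stress energy of \cite{energy} is not available. Signed area takes its place.

Section \ref{sec:examples} shows that the hypotheses are needed and lists some questions. As in Cauchy's theorem, uniqueness always means uniqueness within the class. We do not address the questions in \cite{CJTZ} about particular polygons with crossing braces.

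\section{Plane Frameworks and Their Types}\label{sec:types}

Let $\kappa\in\{0,-1,1\}$ and
\[
\X=\{(z,h)\in\CC\times\R:\ h>0,\ h^2+\kappa|z|^2=1\}.
\]
This is the Euclidean plane, the hyperbolic plane or an open hemisphere. The projection $\Pi(z,h)=z/h$ maps $\X$ onto a convex subset of $\CC$ and takes geodesics to straight lines. We use it to orient $\X$, and when $\kappa=0$ to identify $\X$ with $\CC$.

Throughout, $G$ is a $2$-connected simple plane graph with $n$ vertices. It comes with a counterclockwise order of the edges at each vertex and with an outer face, and every face is bounded by a cycle. An \emph{angle} of $G$ is a pair $a=(e,e')$ of edges at a vertex, with $e'$ following $e$. Each angle lies in one face.

A \emph{configuration} $\p$ assigns a point $p_v\in\X$ to each vertex $v$, and the edges become geodesic bars. An edge \emph{collapses} if its ends coincide. If no edge collapses, the \emph{size} $m_a(\p)\in[0,2\pi)$ of $a=(e,e')$ is the counterclockwise rotation from $e$ to $e'$.

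\begin{defn}
A configuration is \emph{regular} if no edge collapses and no angle has size $0$ or $\pi$. Its angles are then of two \emph{kinds}: \emph{convex} if $m_a<\pi$, and \emph{reflex} if $m_a>\pi$. Its \emph{type} is its set of reflex angles. A \emph{drawing} is a regular configuration whose bars form an embedding of $G$ with the given cyclic orders and outer face.
\end{defn}

\begin{defn}
A \emph{pseudo-triangle} of a drawing is a bounded face with exactly three convex angles. The drawing is a \emph{pseudo-triangulation} if every bounded face is a pseudo-triangle and every angle of the outer face is reflex. It is \emph{pointed} if every vertex has a reflex angle.
\end{defn}

Here is our main result.

\begin{thm}\label{thm:main}
Let $\p$ and $\q$ be drawings of $G$ in $\X$ with the same type and the same bar lengths. Suppose that each convex angle not lying in a pseudo-triangle has the same size in $\p$ and $\q$. Then $\p$ and $\q$ are congruent, by an isometry that preserves orientation.

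In particular, two pseudo-triangulations with the same type and the same bar lengths are congruent.
\end{thm}

For a regular configuration, let $\tau_a\in(0,\pi)$ be $m_a$ reduced modulo $\pi$. For a regular configuration $\x$ in $\CC$, let $T_v(\x)$ and $T_f(\x)$ be the sums of the $\tau_a$ at a vertex $v$ and in a face $f$, and let $k_f(\x)$ be the number of convex angles in $f$.

We always walk around a face in the direction that keeps it on the left in $G$. At an angle $a$ the direction of travel turns by $\pi-m_a$, which is $\pi-\tau_a$ if $a$ is convex and $-\tau_a$ if $a$ is reflex. In both cases the unoriented line of travel rotates clockwise by $\tau_a$. The total turning is
\begin{equation}\label{eq:turn}
k_f(\x)\pi-T_f(\x)\in2\pi\mathbb Z .
\end{equation}
In a drawing it equals $2\pi$ for a bounded face and $-2\pi$ for the outer face. So for drawings in $\CC$ the sums $T_f$ depend only on the type, and $T_f=\pi$ for a pseudo-triangle. The next lemma is a partial converse.

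\begin{lem}\label{lem:face}
Let $\x$ be a regular configuration in $\CC$ with $T_f(\x)=\pi$. Then $k_f(\x)\ge3$. If $k_f(\x)=3$, the walk around $f$ is a simple counterclockwise polygon.
\end{lem}

\begin{proof}
By \eqref{eq:turn}, $k_f(\x)$ is odd. Start the walk at any vertex. The edge vectors can be written as $\lambda_ju_j$, where the unit vectors $u_j$ rotate strictly clockwise through less than $\pi$ in all, and the non-zero reals $\lambda_j$ change sign exactly at the convex angles. If there is only one convex angle, start there. Then all the edge vectors lie in an open half-plane and cannot sum to zero.

Suppose there are three convex angles. They cut the walk into three sides, each of which is monotone in some direction and hence simple. Any two sides are consecutive, with a common corner $c$. Start the walk at the beginning of the first, and take $\lambda_j>0$ on it. Then each of the two sides lies in $c-K$, where $K$ is the cone spanned by its own vectors $u_j$. The two cones meet only at $0$, so the sides meet only at $c$. The polygon is therefore simple, and its total turning is $2\pi$.
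\end{proof}

Let $R_t(z,h)=(e^{it}z,h)$. Given drawings $\p$ and $\q$, define a configuration $\x^t$ in $\CC$ by
\begin{equation}\label{eq:average}
x^t_v=\Pi(p_v+R_tq_v).
\end{equation}
This is the projection of the midpoint of $p_v$ and $R_tq_v$.

\begin{lem}\label{lem:average}
Let $\p$ and $\q$ be drawings with the same type and the same bar lengths.
\begin{itemize}
\item[(a)] Each edge collapses in $\x^t$ for at least one, and only finitely many, $t\in[0,2\pi)$. If no edge collapses, then $\x^t$ is regular.
\item[(b)] If $m_a(\p)=m_a(\q)$, then the two edges of $a$ collapse for the same values of $t$, and $a$ has the same kind in every regular $\x^t$ as in $\p$. If $m_a(\p)\ne m_a(\q)$, then $a$ has the opposite kind in some regular $\x^t$.
\item[(c)] If $\x^t$ is regular, then $T_f(\x^t)=T_f(\Pi\p)$ for every face $f$. If moreover $v$ has a reflex angle in $\p$, then $T_v(\x^t)=\pi$, and $v$ has a reflex angle in $\x^t$.
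\end{itemize}
\end{lem}

\begin{proof}
We first describe $\x^t$ near a vertex. The midpoint $M$ of two points $P,Q\in\X$ is a positive multiple of $P+Q$. The point reflection $\sigma$ in $M$ is a linear map of $\CC\times\R$ that interchanges $P$ and $Q$ and satisfies $V+\sigma V\in\R M$ for all $V$. Hence $V\mapsto\hat V=-\sigma V$ is an orientation-preserving isometry from the tangent plane at $Q$ to the tangent plane at $P$, and $\hat V-V\in\R M$.

Let $L$ be the derivative of $\Pi$ at $P+Q$. Its kernel $\R M$ is transverse to the tangent plane at $P$, so $L$ maps that plane isomorphically onto $\CC$. This isomorphism preserves orientation, by continuity from the case $P=Q$. (In the Euclidean plane, $\hat V=V$ and $LU=U/2$.)

Now take $P=p_v$ and $Q=R_tq_v$. Let $e=vw$ be an edge, with unit tangent vectors $U$ at $P$ and $V$ at $Q$. Since $e$ has the same length in both drawings, $p_w=\lambda P+\mu U$ and $R_tq_w=\lambda Q+\mu V$ with the same $\lambda$ and the same $\mu>0$. For any $S$ with positive last coordinate, $LS$ is a positive multiple of $\Pi S-\Pi(P+Q)$. So $x^t_w-x^t_v$ is a positive multiple of $L(U+\hat V)$.

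Choose angular coordinates in the tangent planes at $p_v$ and $q_v$, and let $e$ have arguments $\theta_e$ in $\p$ and $\phi_e$ in $\q$. Then $\hat V$ has argument $\phi_e+\rho(t)$, where $\rho$ is continuous and does not depend on the edge at $v$. We have $\rho(t+2\pi)=\rho(t)+2\pi$, as one sees by moving $p_v$ and $q_v$ continuously to the centre $(0,1)$. Thus $\rho$ takes all real values, and
\begin{equation}\label{eq:bisector}
U+\hat V=2\cos\Big(\frac{\theta_e-\phi_e-\rho(t)}2\Big)\exp\Big(i\,\frac{\theta_e+\phi_e+\rho(t)}2\Big).
\end{equation}
So $e$ collapses for some but not all $t$. As $\x^t$ is analytic in $t$, it collapses only finitely often in a period.

For an angle $a=(e,e')$ at $v$, choose $\theta_{e'}=\theta_e+m_a(\p)$ and $\phi_{e'}=\phi_e+m_a(\q)$. The exponentials in \eqref{eq:bisector} for $e$ and $e'$ then make the angle $(m_a(\p)+m_a(\q))/2$. Since the types agree, this angle has the same kind as $m_a(\p)$. Therefore, when neither edge collapses, $a$ keeps its kind in $\x^t$ if the two cosines have the same sign, and takes the opposite kind otherwise. The arguments of the cosines differ by $(m_a(\p)-m_a(\q))/2\in(-\pi/2,\pi/2)$. This proves (a) and (b).

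The lines spanned by the two exponentials differ by a rotation through $(\tau_a(\p)+\tau_a(\q))/2$. If $v$ has a reflex angle in $\p$, these rotations sum to $\pi$ around $v$. So the lines make a single half-turn, and so do their images under $L$. Hence $T_v(\x^t)=\pi$. The sizes of the angles at $v$ sum to a multiple of $2\pi$, so one of them is reflex.

It remains to compute $T_f$. In the Euclidean plane $\tau_a(\x^t)=(\tau_a(\p)+\tau_a(\q))/2$, and we are done. In general, for unit tangent vectors $U$ at $P$ and $V$ at $Q$, define their \emph{mean line} as the image under $L$ of the axis of the reflection that interchanges $U$ and $\hat V$. It depends continuously on $(P,U,Q,V)$.

Walk twice around $f$ in $\p$ and in $R_t\q$ simultaneously, carrying unit vectors $U$ and $V$ tangent to the edges and initially pointing forwards. At each angle $a$, rotate them clockwise by $\tau_a(\p)$ and $\tau_a(\q)$. Since the types agree, on every edge they both point forwards or both point backwards, and after two circuits they are back where they started. Along an edge, $P+Q$ and $U+V$ remain a basis of one fixed plane, so the mean line stays parallel to the corresponding edge of $\x^t$. At $a$ it rotates clockwise by less than $\pi$, hence by $\tau_a(\x^t)$. Its total clockwise rotation is thus $2T_f(\x^t)$.

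This total is unchanged by a homotopy of the two closed paths of tangent vectors. Move all base points to the centre, keeping the directions of the projected vectors. At the centre the mean line is the ordinary bisector, so the total equals the mean of $2T_f(\Pi\p)$ and $2T_f(\Pi\q)$. These two numbers are equal, which proves (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Call a face \emph{special} if it is not a pseudo-triangle of $\p$. In particular the outer face is special. Compare a regular $\x^t$ with $\p$.
\begin{itemize}
\item Each vertex has at least as many reflex angles in $\x^t$ as in $\p$. This follows from Lemma \ref{lem:average}(c), since it has at most one in $\p$.
\item Each pseudo-triangle of $\p$ has at least three convex angles in $\x^t$, by Lemmas \ref{lem:average}(c) and \ref{lem:face}.
\item In a special face, each convex angle of $\p$ is convex in $\x^t$, by Lemma \ref{lem:average}(b).
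\end{itemize}
So $\x^t$ has at least as many reflex angles as $\p$, and at least as many convex angles. The total number of angles is fixed, so equality holds at every vertex and in every face. In particular the reflex angles of special faces stay reflex in every regular $\x^t$. By Lemma \ref{lem:average}(b), all angles of special faces have the same size in $\p$ and $\q$.

Each bounded special face of $\p$ is therefore congruent to the corresponding face of $\q$, and we can triangulate the two by corresponding diagonals. The hypotheses are preserved, so we may assume that all bounded faces are pseudo-triangles. By the equality just proved and Lemma \ref{lem:face}, every bounded face is a simple counterclockwise polygon in every regular $\x^t$.

The winding numbers of these polygons about a point are non-negative. They sum to minus the winding number of the walk around the outer face, which is zero outside the convex hull of the outer vertices. Hence all vertices of $\x^t$ lie in this convex hull. By continuity this holds for every $t$.

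Choose $t$ so that an outer edge collapses. All outer angles agree in $\p$ and $\q$, so by Lemma \ref{lem:average}(b) every outer edge collapses. The convex hull is then a point, and all the $x^t_v$ coincide. Thus the pairs $p_v,R_tq_v$ have a common midpoint, and the point reflection in it takes $R_t\q$ to $\p$.
\end{proof}

\begin{corollary}\label{cor:graphs}
The following are equivalent for a $2$-connected plane graph $G$.
\begin{itemize}
\item[(a)] $G$ is generically rigid in the plane.
\item[(b)] There is a type, realised by at least one Euclidean drawing, such that any two Euclidean drawings of this type with the same bar lengths are congruent.
\end{itemize}
\end{corollary}

\begin{proof}
By \cite[Theorem 1]{OSSS}, every generically rigid plane graph can be drawn as a pseudo-triangulation. So (a) implies (b) by Theorem \ref{thm:main}. Conversely, the drawings of one type form an open set. It contains a generic configuration, which is locally rigid if (b) holds.
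\end{proof}

\section{Pseudo-Triangulations and Signed Area}\label{sec:area}

\subsection{Chains}

For $w,w'\in\CC$ write $w\cdot w'=\operatorname{Re}(\bar ww')$ and $w\wedge w'=\operatorname{Im}(\bar ww')$. We use signed area as a quadratic form on polygons with given edge directions. For convex polygons this goes back to Minkowski; see \cite{BG}. The positivity in \eqref{eq:chain} below is the polygonal form of a known property of projective hedgehogs \cite{MM}.

Assign a direction $\psi_e\in\R/\pi\mathbb Z$ to each edge, so that the two edges of each angle have different directions. Then $\tau_a(\psi)$ and $T_f(\psi)$ make sense. Assume that
\begin{equation}\label{eq:sums}
T_f(\psi)=\pi\ \text{ for bounded faces},\qquad T_f(\psi)=(r+2)\pi\ \text{ for the outer face},
\end{equation}
where $r\ge0$. A \emph{chain} is a path $v_0,\dots,v_m$ with a \emph{base direction} $\psi_0$, such that its $j$th edge has direction $\psi_0-\gamma_j$ with $0<\gamma_1<\dots<\gamma_m<\pi$.

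We cut the walks around the faces into chains. From each bounded face delete one \emph{base edge}, and use its direction as the base direction. For the outer face choose a base direction different from the directions of all outer edges. The rotating line of travel passes this direction at exactly $r+2$ distinct \emph{break vertices}, which cut the outer walk into $r+2$ chains.

For any configuration $\x$ in $\CC$ and a chain $C$, put $W_j=x_{v_j}-x_{v_0}$ and
\[
A_C(\x)=\sum_{j=1}^mW_{j-1}\wedge W_j .
\]
This is twice the signed area of the polygon obtained by closing $C$. In the sum over all chains, every edge of $G$ is traversed once in each direction, and only the polygon on the break vertices remains. Hence
\begin{equation}\label{eq:zero}
\sum_CA_C(\x)=0\quad\text{whenever the break vertices are collinear in }\x .
\end{equation}
If $r=0$ this holds for every $\x$.

Let $W=\zeta(Z-iY)$ and $W^+=\zeta(Z^+-iY^+)$, where $|\zeta|=1$ and $Y,Z,Y^+,Z^+$ are real. Let $c=\cot\gamma$ with $0<\gamma<\pi$, and define $d$ by $Z^+-Z=c(Y^+-Y)+d$. Then $|d|\sin\gamma$ is the distance from $W^+-W$ to the line $\R\zeta e^{-i\gamma}$. Expanding $W\wedge W^+=YZ^+-Y^+Z$ gives
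\begin{equation}\label{eq:edge}
W\wedge W^+=\big(c(Y^+)^2-Y^+Z^+\big)-\big(cY^2-YZ\big)+d\,(Y+Y^+).
\end{equation}
Apply this along a chain, with $\zeta=e^{i\psi_0}$, $W_j=\zeta(Z_j-iY_j)$ and $c_j=\cot\gamma_j$. We obtain
\begin{equation}\label{eq:chain}
A_C(\x)=\sum_{j=1}^{m-1}(c_j-c_{j+1})Y_j^2+\big(c_mY_m^2-Y_mZ_m\big)+\sum_{j=1}^md_j(Y_{j-1}+Y_j).
\end{equation}
Note that $c_j-c_{j+1}\ge\gamma_{j+1}-\gamma_j>0$.

Recall that $\y$ is an \emph{infinitesimal flex} of $(G,\x)$ if $(x_v-x_w)\cdot(y_v-y_w)=0$ for every edge $vw$. The trivial flexes form a space of dimension $3$.

\begin{proposition}\label{prop:flex}
Let $\x$ be a regular configuration in $\CC$ whose edge directions satisfy \eqref{eq:sums}. Then the space of infinitesimal flexes of $(G,\x)$ has dimension at most $r+3$.
\end{proposition}

\begin{proof}
If $\y$ is a flex, the edge vectors of $i\y$ are parallel to those of $\x$. Impose the $r+1$ linear conditions that the break vertices of $i\y$ lie on a line in the outer base direction. Then $Y_m=0$ and all $d_j=0$ in \eqref{eq:chain}, for every chain of $i\y$. By \eqref{eq:zero} all the $Y_j$ vanish, and then so do all the $Z_j$. Hence $\y$ is a translation.
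\end{proof}

\subsection{An Arm Lemma}

A \emph{pseudo-triangulation mechanism} is a pointed drawing in which every bounded face is a pseudo-triangle and the outer face has exactly one convex angle. If it has $E$ edges, counting angles gives $2E=n+3(E-n+1)+1$, so $E=2n-4$.

We use the following result; see also \cite[Lemma 2.1 and Proposition 2.3]{RSS}.

\begin{thm}[Streinu \cite{Streinu}]\label{thm:streinu}
Take a non-crossing framework with $2n-3$ bars on $n$ points $x_v\in\CC$, no three collinear, with a reflex angle at every vertex. Delete an edge of the convex hull. Then for each infinitesimal flex $\y$ of what remains, the numbers $(x_v-x_w)\cdot(y_v-y_w)$, over all pairs $v,w$, are all non-negative or all non-positive.
\end{thm}

\begin{thm}\label{thm:arm}
Let $\p$ and $\q$ be pseudo-triangulation mechanisms in $\X$ with the same type and the same bar lengths, and let $a$ be the convex outer angle. If $m_a(\q)\ge m_a(\p)$, then every two vertices are at least as far apart in $\q$ as in $\p$.

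In the Euclidean plane, $\p$ can moreover be moved continuously to a congruent copy of $\q$, through drawings with this type and these bar lengths, so that no distance ever decreases.
\end{thm}

\begin{proof}
By Theorem \ref{thm:main} we may assume that $m_a(\q)>m_a(\p)$. Fix a regular $\x=\x^t$ as in \eqref{eq:average}. Write $p_v=(z_v,h_v)$ and $R_tq_v=(z'_v,h'_v)$, and put $H_v=h_v+h_v'$. Then $x_v=(z_v+z_v')/H_v$. Following Pogorelov \cite{Pogorelov}, put $y_v=(z_v-z'_v)/H_v$. The quantity $D_{vw}(\p)=|z_v-z_w|^2+\kappa(h_v-h_w)^2$ is an increasing function of the distance from $p_v$ to $p_w$. Expanding, and using the equation of $\X$, gives
\begin{equation}\label{eq:pog}
D_{vw}(\p)-D_{vw}(\q)=H_vH_w\,(x_v-x_w)\cdot(y_v-y_w).
\end{equation}
So $\y$ is an infinitesimal flex of $(G,\x)$.

By Lemma \ref{lem:average}(c), $\x$ satisfies \eqref{eq:sums} with $r=1$. By \eqref{eq:turn} its outer face has an odd number of convex angles, and hence at least one. The count in the proof of Theorem \ref{thm:main} is again tight. Thus $\x$ has exactly one reflex angle at each vertex, three convex angles in each bounded face, and one in the outer face. Let $\x'$ be a small perturbation of $\x$ with no three points collinear. It has the same type and the same sums $T_f$ and $T_v$ as $\x$. We claim that $\x'$ is a drawing.

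Choose a line through the vertex of the convex outer angle of $\x'$ that enters this angle and is parallel to no edge, and call it vertical. Along the outer walk, the line of travel passes the vertical three times: once at the convex angle and twice at reflex angles. The horizontal component of the direction of travel changes sign at these two reflex angles and nowhere else. So almost every vertical line meets the outer walk at most twice, and the winding numbers of the walk have absolute value at most $1$.

The bounded faces are simple counterclockwise polygons by Lemma \ref{lem:face}, so their interiors must be disjoint. Each edge lies on a bounded face, and two crossing edges would make two such faces overlap. Hence $\x'$ has no crossings. The angles at each vertex sum to $T_v+\pi=2\pi$, so the cyclic orders are those of $G$. This proves the claim.

The drawing $\x'$ is pointed and has $2n-4$ bars. It has a convex outer angle, so it misses an edge of its convex hull. Adding that edge creates no crossing and leaves a reflex angle at every vertex. So Theorem \ref{thm:streinu} applies to the flexes of $(G,\x')$.

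By Proposition \ref{prop:flex}, the $2n-4$ equations defining the flexes of $(G,\x)$ are independent. Therefore $\y$ is a limit of flexes of $(G,\x')$ as $\x'\to\x$, and the right side of \eqref{eq:pog} does not take both signs. It is negative for the far ends $b,b'$ of the two edges of $a$. This proves the first statement.

Now let $\X$ be Euclidean, and pin one bar. Let $J$ be the set of those $\omega\in[m_a(\p),m_a(\q)]$ for which some drawing $\p^\omega$ with the given type and lengths has $m_a=\omega$. By Theorem \ref{thm:main}, $\p^\omega$ is unique.

If $\y$ is an infinitesimal flex of $(G+bb',\p^\omega)$, then for small $\epsilon$ the drawings $\p^\omega\pm\epsilon\y$ have the same type, the same bar lengths and the same $m_a$. They are congruent by Theorem \ref{thm:main}, so $\y$ is trivial. Hence the $2n-3$ lengths of $G+bb'$ have independent differentials, and $J$ is relatively open.

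By the first statement, all distances in $\p^\omega$ lie between those in $\p$ and $\q$. By the law of cosines, so do the sizes of all angles. The squared distance between two marked points on two bars of fixed length is a non-decreasing function of the four distances between their ends. So disjoint bars stay at least as far apart as in $\p$. Every limit of drawings $\p^\omega$ is therefore a drawing of the same type. Thus $J$ is closed, and is the whole interval. By compactness and uniqueness $\omega\mapsto\p^\omega$ is continuous, and it is expansive by the first statement.
\end{proof}

\subsection{Stability}

From now on we work in the Euclidean plane. The \emph{margin} of a regular configuration is $\delta(\p)=\min_a\tau_a(\p)$. In a pseudo-triangulation every $\tau_a$ lies in $[\delta(\p),\pi-\delta(\p)]$, because each angle belongs to a face or a vertex where the $\tau_a$ sum to $\pi$. All implied constants below are absolute.

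\begin{thm}\label{thm:stable}
There is a constant $K$ with the following property. Let $\p$ be a pseudo-triangulation. Let $\q$ be a regular configuration with the same type and the same sums $T_f$, for example a drawing of the same type. Suppose that corresponding bar lengths differ by at most $\eta$, and let $\delta=\max\{\delta(\p),\delta(\q)\}$. Then, after a rigid motion of $\q$,
\[
|p_v-q_v|\le Kn^2\delta^{-4}\eta\quad\text{for all }v .
\]
\end{thm}

\begin{proof}
Let an oriented edge $e$ have arguments $\theta_e$ in $\p$ and $\phi_e$ in $\q$, and put $\psi_e=(\theta_e+\phi_e)/2$ modulo $\pi$. This does not depend on the orientation. Since the types agree, $\tau_a(\psi)=(\tau_a(\p)+\tau_a(\q))/2\ge\delta/2$, and \eqref{eq:sums} holds with $r=0$.

There are at most $2\pi/\delta$ outer edges, so we can choose the outer base direction at distance at least $\delta/4$ from all their directions. Then in every chain $c_j-c_{j+1}\ge\delta/2$ and $1/\sin\gamma_j=O(1/\delta)$.

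For every $t$, each edge vector of $\x=e^{it}\p+e^{-it}\q$ lies within $\eta$ of the line $\R e^{i\psi_e}$. Replacing $t$ by $t+\pi$ negates $\x$. So we can choose $t$ for which the vector between the two break vertices is parallel to the outer base direction. In every chain we then have $|Y_m|\le\eta$ and $d_j=O(\eta/\delta)$.

Let $D$ be the diameter of $\x$. The chains have $O(n)$ edges in all, so \eqref{eq:zero} and \eqref{eq:chain} give
\[
\sum_C\sum_{j<m}Y_j^2=O(n\eta D/\delta^2).
\]
The $j$th edge of a chain has length $O\big((|Y_j-Y_{j-1}|+\eta)/\delta\big)$ in $\x$, and the edges of the chains connect all the vertices. By the Cauchy--Schwarz inequality,
\[
D=O\big(n\sqrt{\eta D}/\delta^2+n\eta/\delta\big).
\]
Hence $D=O(n^2\eta/\delta^4)$. Finally, $\p$ is within $D$ of a translate of $-e^{-2it}\q$.
\end{proof}

\subsection{Reconstruction}

\begin{thm}\label{thm:algorithm}
There is a deterministic algorithm for the following problem. The input consists of $G$, a rational $\epsilon>0$, and the type and the squared bar lengths, assumed rational, of an unknown pseudo-triangulation $\p$. The output is a rational configuration within $\epsilon$ of a congruent copy of $\p$. The number of bit operations is polynomial in the size of the input and in $\log(1/\delta(\p))$.
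\end{thm}

The margin need not be known. If $\p$ has integer coordinates, then $\sin\tau_a$ is at least the reciprocal of the product of two bar lengths, and the running time is polynomial in the input size alone.

The idea is to replace the position of each edge in each chain by a probability distribution, and to require only that finitely many moments match. This is a convex problem. The area identity will force all its solutions to concentrate at $\p$. Moment relaxations of this general form are standard \cite{Lasserre}; what has to be proved is that one of polynomial size suffices.

\medskip\noindent\textbf{The chains of $\p$.}
Scale by a power of two so that the bar lengths sum to at most $1$, and let $\ell_{\min}$ be the smallest. Suppose for now that we know two outer vertices $o,o'$ at maximum distance in $\p$. Place $\p$ so that $p_o=0$ and $p_{o'}>0$.

Take one chain for each bounded face, and the two outer arcs between $o$ and $o'$. In a chain put $P_j=p_{v_j}-p_{v_0}$. Define a unit vector $u^*$ as follows. For a face, $P_m=\ell_0u^*$, where $\ell_0$ is the length of the base edge. For the upper arc $u^*=i$, and for the lower arc $u^*=-i$. Then
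\[
P_j-P_{j-1}=\lambda_ju^*e^{-i\beta_j^*},\qquad 0<\beta^*_1<\dots<\beta_m^*<\pi .
\]
Here $\lambda_j$ is plus or minus the length of the $j$th edge, and its sign is known from the type.

All the gaps between $0,\beta_1^*,\dots,\beta_m^*,\pi$ are at least $\delta_0=\min\{\delta(\p),\ell_{\min}/2\}$. At the ends of the arcs this holds because $oo'$ is a diameter: by the law of cosines, a bar of length $\ell$ at $o$ or $o'$ makes an angle with the vertical whose sine is at least $\ell/2$.

\medskip\noindent\textbf{The convex problem.}
Fix a positive integer $N$. A \emph{state} of the $j$th edge of a chain is a tuple $\xi=(u,w,w^+,s,I)$. Here $I$ is one of the intervals $[2^k,2^{k+1}]$ with $-N\le k<N$, and
\[
u,w,w^+\in\CC,\quad |u|=1,\quad |w|\le1,\quad s\in I,\quad w^+-w=\lambda_j\,u\,\frac{1-is}{1+is}.
\]
The last fraction equals $e^{-i\beta}$, where $s=\tan(\beta/2)$ and $0<\beta<\pi$. We also require $w=0$ if $j=1$. In a face chain we require $w^+=\ell_0u$ if $j=m$. In an arc we require that $u$ equals the known value $u^*$, and that $w^+$ is real if $j=m$.

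A \emph{transition} at $v_j$, for $1\le j<m$, is a pair of states $\xi_1,\xi_2$ of the edges $j$ and $j+1$ with $u_1=u_2$, $w_1^+=w_2$ and $s_1\le s_2$.

A \emph{test function} is a function of a state that vanishes unless $I$ is one specified interval, and there equals $s^k$, with $0\le k\le10N$, times a monomial of degree at most $3$ in the real coordinates of $u,w,w^+$. There are $O(N^2)$ test functions.

The unknowns are a configuration $\z$ with coordinates in $[-1,1]$ and $z_o=0$, and, for each chain, probability measures $\mu_j$ on the states and $\nu_j$ on the transitions. The equations are:
\begin{itemize}
\item[(i)] $\int g(\xi_1)\,d\nu_j=\int g\,d\mu_j$ and $\int g(\xi_2)\,d\nu_j=\int g\,d\mu_{j+1}$ for every test function $g$;
\item[(ii)] $\int w\,d\mu_j=z_{v_{j-1}}-z_{v_0}$ and $\int w^+d\mu_j=z_{v_j}-z_{v_0}$;
\item[(iii)] $\sum_C\sum_j\int w\wedge w^+\,d\mu_j=0$.
\end{itemize}

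\begin{lem}\label{lem:exact}
Suppose that $2^N\ge\max\{n,2/\delta_0\}$ and that $N$ exceeds an absolute constant. Then (i)--(iii) have a solution. If the unknowns satisfy every equation to within $2^{-N^3}$, then $|z_v-p_v|\le2^{-N}$ for all $v$.
\end{lem}

\begin{proof}
The numbers $s_j^*=\tan(\beta_j^*/2)$ lie in $[2^{-N},2^N]$. So $\p$ defines states and transitions, and the point masses at these solve the equations with $\z=\p$. Equation (iii) is then \eqref{eq:zero}.

Now take an approximate solution. For a state of the $j$th edge put $W=w-P_{j-1}$ and $W^+=w^+-P_j$. We estimate
\[
\mathcal A=\sum_C\sum_j\int W\wedge W^+\,d\mu_j
\]
in two ways. First, $W\wedge W^+-w\wedge w^+$ is an affine function of $(w,w^+)$. So by (ii), (iii) and \eqref{eq:zero},
\begin{equation}\label{eq:small}
\mathcal A=\sum_C\big(A_C(\z-\p)-A_C(\z)\big)+O(n2^{-N^3})=O(n2^{-N^3}).
\end{equation}

For the second estimate, choose $\zeta$ with $\zeta^2=-uu^*$, and write $W=\zeta(Z-iY)$ and $W^+=\zeta(Z^+-iY^+)$. These coordinates are bounded by $3$. Since $|W|^2=Y^2+Z^2$ and $\bar\zeta^2W^2=Z^2-Y^2-2iYZ$, the quantities $Y^2$ and $YZ$ do not depend on the choice of $\zeta$. They are polynomials of degree at most $3$ in the coordinates of $u$ and $w$, with bounded coefficients. The same holds for $(Y^+)^2$ and $Y^+Z^+$, with $w^+$ in place of $w$.

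The difference of two unit complex numbers is a real multiple of a square root of minus their product. Hence
\[
W^+-W=\lambda_j\big(ue^{-i\beta}-u^*e^{-i\beta_j^*}\big)\in\R\,\zeta e^{-i\gamma},\qquad\gamma=\frac{\beta+\beta_j^*}2\in[2^{-N},\pi-2^{-N}].
\]
By \eqref{eq:edge}, $W\wedge W^+=F^+-F$, where $F=cY^2-YZ$, $F^+=c(Y^+)^2-Y^+Z^+$ and $c=\cot\gamma$. If $j=1$ then $Y=0$. If $j=m$ then $Y^+=0$: in a face chain $W^+=\ell_0(u-u^*)$, and in an arc both $W^+$ and $\zeta$ are real. Therefore
\begin{equation}\label{eq:tele}
\mathcal A=\sum_C\sum_{j=1}^{m-1}\Big(\int F^+\,d\mu_j-\int F\,d\mu_{j+1}\Big).
\end{equation}

To apply (i), we approximate $c$ by polynomials. The addition formula gives
\[
c=\frac{1+(s_j^*)^2}{s+s_j^*}-s_j^* .
\]
If $s_I$ is the midpoint of $I$, then $|s-s_I|\le(s_I+s_j^*)/3$ on $I$. Expand $1/(s+s_j^*)$ as a geometric series in $s-s_I$ and stop at degree $10N$. The resulting error in $c$ is at most $3^{-10N-1}2^{N+1}\le2^{-9N}$, and the coefficients of the powers of $s$ are bounded by $2^{O(N^2)}$.

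So $F$ and $F^+$ are uniformly within $O(2^{-9N})$ of linear combinations of test functions with coefficients bounded by $2^{O(N^2)}$. By (i), each term of \eqref{eq:tele} equals
\[
\int\big(F^+(\xi_1)-F(\xi_2)\big)\,d\nu_j+O(2^{-9N}).
\]
In a transition $W^+(\xi_1)=W(\xi_2)$, the two states have the same $u$, and $\gamma(\xi_2)-\gamma(\xi_1)\ge2^{-N}$. The integrand is thus
\[
\big(c(\xi_1)-c(\xi_2)\big)Y(\xi_2)^2\ \ge\ 2^{-N}Y(\xi_2)^2 .
\]
Comparing with \eqref{eq:small} and using $n\le2^N$, we find that $\int Y(\xi_2)^2d\nu_j=O(2^{-7N})$ in every chain and for every $j$. By (i) and the end conditions, all the integrals $\int Y^2d\mu_j$ and $\int(Y^+)^2d\mu_j$ are $O(2^{-7N})$ too.

Since $|W^+-W|=|Y^+-Y|/\sin\gamma$, it follows that $\int|W^+-W|\,d\mu_j=O(2^{-5N/2})$. By (ii), the same bound holds for the vector of $\z-\p$ along each edge of each chain. These edges connect all the vertices, and $z_o=p_o$. Hence $|z_v-p_v|=O(2^{-3N/2})$, which is at most $2^{-N}$ for large $N$.
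\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:algorithm}]
We first show that, if (i)--(iii) are solvable, then a configuration $\z$ belonging to a solution with error $2^{-N^3}$ can be found in time polynomial in $N$ and the input size.

List the coordinates of $\z$ and the integrals of all test functions against all the measures. This vector has $O(nN^2)$ entries, bounded by $2^{O(N^2)}$, and (i)--(iii) are linear equations in it with bounded integer coefficients. It ranges over a compact convex set $B$. This set is the product of a box and of the convex hulls of the images, under the test functions, of the sets of states and transitions.

A linear function is maximised over $B$ one factor at a time. For each factor and each choice of the intervals $I$, this means maximising a polynomial of degree $O(N)$ over a compact semialgebraic set in a bounded number of real variables. (The lengths $\lambda_j$, $\lambda_{j+1}$ and $\ell_0$ count as extra variables, defined by their squares and signs.) In a bounded number of variables, emptiness can be tested and a maximiser approximated in time polynomial in the degree, the bit size and the number of digits required \cite{BPR}.

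So we have a polynomial-time weak optimisation oracle for the closed $2^{-2N^3}$-neighbourhood of $B$, which is a convex body containing a known ball. The ellipsoid method turns this into a weak membership oracle, and then minimises a convex function over the body to any given number of digits in polynomial time \cite[Sections 4.3 and 4.4]{GLS}. We minimise the largest error in (i)--(iii), and round $\z$ into its box.

The algorithm runs through $N=1,2,\dots$, and for each $N$ through all ordered pairs $o,o'$ of outer vertices. It computes $\z$ as above, unless $B$ is empty. It accepts $\z$ if $\z$ is regular, has the given type and the sums $T_f$ of a pseudo-triangulation, and satisfies
\[
Kn^2\delta(\z)^{-4}\eta\le\epsilon ,
\]
where $\eta$ is the largest error in a bar length. The left side is replaced by a rational upper estimate, correct to within a constant factor, so these tests take polynomial time.

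By Theorem \ref{thm:stable}, an accepted $\z$ is a correct output, whichever pair $o,o'$ produced it. For a pair at maximum distance, Lemma \ref{lem:exact} gives $|z_v-p_v|\le2^{-N}$ once $N$ satisfies its hypotheses. The lengths of $\z$ are then within $2^{1-N}$ of those of $\p$, and the angles within $O(2^{-N}/\ell_{\min})$. So $\z$ is accepted as soon as $2^N$ exceeds a fixed polynomial in $n$, $1/\ell_{\min}$, $1/\epsilon$ and $1/\delta(\p)$.
\end{proof}

\section{Examples and Questions}\label{sec:examples}

\subsection{The triangular prism}

One family shows why the hypotheses of Theorem \ref{thm:main} take the form they do. Let $\omega=e^{2\pi i/3}$. Take an outer triangle with vertices $4\omega^j$ and an inner triangle with vertices $e^{i\alpha}\omega^j$, for $j=0,1,2$, and join corresponding vertices. The graph is minimally rigid and has no vertex of degree two. For $0<\alpha<\pi$, the frameworks with parameters $\alpha$ and $-\alpha$ have the same bar lengths and are not congruent as labelled frameworks.

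For small $\alpha$, both are drawings in which all bounded faces are strictly convex. So the most direct transcription of Cauchy's theorem, to tilings of a convex polygon by convex polygons, is false. For $\alpha=\pi/2$, both are pointed pseudo-triangulations, but their reflex angles lie on opposite sides of the three connecting bars. So the type cannot be omitted from the data.

Convexity of the boundary is needed as well. A non-convex quadrilateral is a pseudo-triangle, and it flexes as described in Theorem \ref{thm:arm}.

\subsection{Convex braced faces}

Theorem \ref{thm:main} combines with the results of \cite{CJTZ}. Consider a Euclidean drawing with convex boundary in which each bounded face is a pseudo-triangle or a strictly convex polygon. Add braces, which may cross, to each face of the second sort, so that all strictly convex realisations of that braced face are infinitesimally rigid. By \cite[Theorem 2.1]{CJTZ}, the bar lengths determine the angles of these faces. By Theorem \ref{thm:main}, they then determine the whole framework among drawings of its type.

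\subsection{Further questions}

The prism with convex faces fails Cauchy's theorem, and at $\alpha=0$ it also fails Dehn's. This suggests a common extension of our theorem and that of \cite{CJTZ}.

\begin{question}
Fix a plane graph, a type, and a set of additional bars. If all the resulting frameworks are infinitesimally rigid, is each of them determined by its bar lengths within the type?
\end{question}

Theorem \ref{thm:algorithm} assumes that a realisation exists, and it slows down as the margin tends to zero.

\begin{question}
Can one decide in polynomial time whether given bar lengths are realised by a pseudo-triangulation of a given type?
\end{question}

Our proof rotates one framework against the other, which has no meaning on a surface of higher genus.

\begin{question}
Do the type and the bar lengths of a pseudo-triangulation of a closed hyperbolic surface determine the surface?
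\end{question}

\end{document}
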